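\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amsthm,amssymb,microtype}
\usepackage[shortlabels]{enumitem}
\setlist{topsep=0ex,itemsep=0ex,parsep=0.3ex}
\usepackage[margin=28mm]{geometry}
\usepackage{hyperref}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\renewcommand{\emptyset}{\varnothing}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tw}{tw}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\XX}{\mathcal{X}}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\begin{document}
\title{\bf\Large Optimal product structure of graphs with an excluded minor}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that every $n$-vertex $K_t$-minor-free graph is a subgraph of $H\boxtimes K_m$, where $H$ has treewidth at most $2$ and $m=\OO(t\sqrt n)$ with an absolute implied constant. For $K_{s,t}$-minor-free graphs the same holds with $m=\OO(\sqrt{stn})$. The treewidth of $H$ is optimal, and so is the dependence of $m$ on each of $s$, $t$ and $n$. This answers three questions of Illingworth, Scott and Wood at once, and strengthens the recently proved separator conjecture of Alon, Seymour and Thomas.
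\end{abstract}

\section{\large Introduction}

A product structure theorem places every graph of some class inside a product of much simpler graphs; the best known example is the theorem of Dujmovi\'c et al.~\cite{DJMMUW} for planar graphs. This paper concerns the strong product $H\boxtimes K_m$, or \emph{$m$-blow-up} of $H$, in which every vertex of $H$ becomes a clique of size $m$ and adjacent cliques are completely joined. A graph is \emph{contained} in another if it is isomorphic to a subgraph of it. Since $\tw(H\boxtimes K_m)<(\tw(H)+1)m$, containment in such a product is a strong form of a treewidth bound.

Alon, Seymour and Thomas~\cite{AST} proved that $n$-vertex $K_t$-minor-free graphs have treewidth $\OO(t^{3/2}\sqrt n)$. Illingworth, Scott and Wood~\cite{ISW} gave a product version.

\begin{thm}[\cite{ISW}]\label{ISW}
For $t\geq4$, every $n$-vertex $K_t$-minor-free graph is contained in $H\boxtimes K_m$ with $\tw(H)\leq t-2$ and $m\leq2\sqrt{(t-3)n}$. For $s,t\geq2$, every $n$-vertex $K_{s,t}$-minor-free graph is contained in $H\boxtimes K_m$ with $\tw(H)\leq s$ and $m\leq2\sqrt{(s-1)(t-1)n}$.
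\end{thm}

They asked three questions about the first statement. Can $\tw(H)$ be an absolute constant with $m=\OO_t(\sqrt n)$? Can it be $2$ when $t=5$? Can $\tw(H)\cdot m$ be $\OO(t\sqrt n)$?

Progress has followed two separate lines. The first reduces $\tw(H)$ and lets the constant in $m$ depend freely on $t$. Distel et al.~\cite{Extension} obtained $\tw(H)\leq4$ with $m=\OO_t(\sqrt n)$, and Distel~\cite{Distel} obtained $\tw(H)\leq3$. Treewidth $2$ has been reached with $m=\OO_t(\sqrt n\log^2n)$ in general~\cite{Fans}, with $m=\OO(\sqrt n)$ for $K_5$-minor-free graphs~\cite{K5}, and with $m=\OO(t\sqrt n)$ for $K_{3,t}$-minor-free graphs~\cite{Extension}. The second line optimises the dependence on $t$ but gives no product structure. Here Conroy, Le and Spalding-Jamieson~\cite{CLS} and Lin~\cite{Lin} recently proved the conjecture from~\cite{AST} that $K_t$-minor-free graphs have balanced separators of size $\OO(t\sqrt n)$.

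Our first result is optimal in both respects, and answers all three questions. An \emph{apex-forest} is a graph that can be made a forest by deleting at most one vertex; it has treewidth at most $2$. From now on, every constant hidden by $\OO(\cdot)$ or $\Omega(\cdot)$ is absolute.

\begin{thm}\label{Kt}
Every $n$-vertex $K_t$-minor-free graph is contained in $H\boxtimes K_m$, where $H$ is an apex-forest and $m=\OO(t\sqrt n)$.
\end{thm}

For complete bipartite minors, the treewidth in Theorem~\ref{ISW} falls from $s$ to $2$ while the order of $m$ is unchanged.

\begin{thm}\label{Kst}
Every $n$-vertex $K_{s,t}$-minor-free graph is contained in $H\boxtimes K_m$, where $H$ is an apex-forest and $m=\OO(\sqrt{stn})$.
\end{thm}

Theorem~\ref{Kst} implies Theorem~\ref{Kt}, because $K_t$ is a minor of $K_{t,t}$. Graphs of Euler genus $g$ exclude $K_{3,2g+3}$ as a minor, so it also gives the following improvement of the bound $m=\OO((g+1)\sqrt n)$ from~\cite{Extension}.

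\begin{cor}\label{Genus}
Every $n$-vertex graph of Euler genus $g$ is contained in $H\boxtimes K_m$, where $H$ is an apex-forest and $m=\OO(\sqrt{(g+1)n})$.
\end{cor}

These results are tight. If $H$ must be a forest, then some planar graphs need $m=\Omega(n^{2/3})$~\cite{LMST}. Also, for $n\geq g+1$ there are $n$-vertex graphs of Euler genus at most $g$ and treewidth $\Omega(\sqrt{(g+1)n})$~\cite{GHT}. The Euler genus of $K_t$ is $\Omega(t^2)$ for $t\geq5$, and that of $K_{s,t}$ is $\Omega(st)$ for $s,t\geq3$. So for these parameters, and $n\geq t^2$ or $n\geq st$ respectively, the order of $m$ is best possible among graphs $H$ of bounded treewidth.

All of the above follows from one trade-off. A \emph{tree-partition} of a graph is a partition of its vertices into possibly empty parts, indexed by the nodes of a tree, such that every edge lies within a part or joins parts at adjacent nodes. Its \emph{width} is the size of a largest part.

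\begin{thm}\label{Main}
For all integers $s,t\geq1$ and every real $m>0$, every $n$-vertex $K_{s,t}$-minor-free graph $G$ has a set $S$ of $\OO(stn/m)$ vertices such that $G-S$ has a tree-partition of width at most $m$.
\end{thm}

To deduce Theorem~\ref{Kst}, take $m=\sqrt{stn}$ and make $S$ one further part.

We build the tree-partition by recursive cutting, deleting some vertices at each step (Section~\ref{Prelim}). Section~\ref{Conc} shows that each level of the recursion deletes $\OO(stn/m)$ vertices. On its own this loses a factor equal to the number of levels, and the main work is to remove that factor. Section~\ref{Few} shows that in a suitably connected graph few subgraphs are nearly as expensive to cut as the worst case allows. This handles any $\OO(\log t)$ levels. Section~\ref{Large} handles all other levels together, using the polynomial Graph Minor Structure Theorem of Gorsky, Seweryn and Wiederrecht~\cite{GSW}. That theorem is the only non-classical result on which the proof of Theorem~\ref{Main} depends.

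\section{\large Preliminaries}\label{Prelim}

Throughout the proof we fix $m>0$ and integers $3\leq s\leq t$. The restriction on $s$ and $t$ affects only the constant in Theorem~\ref{Main}.

\subsection{Notation}

Logarithms are binary, and $|G|:=|V(G)|$. Let $N(X)$ be the set of vertices outside $X$ with a neighbour in $X$. Let $B_G(X,r)$ be the set of vertices at distance at most $r$ from $X\cap V(G)$ in $G$. A \emph{model} of a graph $J$ consists of disjoint connected \emph{branch sets}, one for each vertex of $J$, that are adjacent whenever the corresponding vertices are.

A \emph{measure} $\nu$ on $G$ gives each vertex a non-negative weight. A set $X$ is \emph{$\nu$-balanced} if every component of $G-X$ has measure at most $\nu(G)/2$.

We use two standard facts about surfaces~\cite{MT}. A simple $k$-vertex graph of Euler genus at most $g$ has at most $3(k+g)$ edges, and it has at most $g$ disjoint non-planar subgraphs.

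\subsection{Cuts and tree-partitions}

The \emph{halo} of a set $X\subseteq V(G)$ is
\[
\Phi_G(X):=\sum_{v\in V(G)}4^{-\dist_G(v,X)}\geq|X|.
\]
A \emph{cut} is a pair $(X,Y)$ of disjoint vertex-sets. Its \emph{cost} is $|Y|$, its \emph{halo} is $\Phi_{G-Y}(X)$, and it \emph{leaves} the components of $G-X-Y$. It is $\nu$-balanced if $X\cup Y$ is. The \emph{union} of cuts $(X_i,Y_i)$ is $(\bigcup X_i\setminus\bigcup Y_i,\,\bigcup Y_i)$. Both cost and halo are subadditive under unions.

Let $\delta(G)$ be the least $k$ such that, for every measure $\nu$, there is a $\nu$-balanced cut of halo at most $m$ and cost at most $k$. Note that $\delta(G)=0$ if $|G|\leq m$, and that $\delta(G)$ is at most the maximum of $\delta$ over the components of $G$. The \emph{price} of $G$ is
\[
\rho(G):=\delta(G)\,m/|G|.
\]

The next lemma adapts the usual construction of tree-partitions for graphs of bounded degree and treewidth~\cite{DO}. The halo replaces the degree bound.

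\begin{lem}\label{TreePart}
Every graph $G$ has a vertex-set $S$ and a family $\RR$ of induced subgraphs such that:
\begin{enumerate}[\textnormal{(\alph*)}]
\item $G-S$ has a tree-partition of width at most $108m$;
\item $|S|\leq12\sum_{R\in\RR}\delta(R)$;
\item if two members of $\RR$ intersect, then one has at most half as many vertices as the other.
\end{enumerate}
\end{lem}

\begin{proof}
We show by induction on $|G|$ that, for any given set $F$ with $\Phi_G(F)\leq96m$, we can also place $F\setminus S$ in a single root part.

Let $\nu(v):=4^{-\dist_G(v,F)}$. Take a balanced cut for $\nu$. Then, for $i=2$ and $i=3$, take a balanced cut for the restriction of $\nu$ to each remaining component of measure greater than $2^{-i}\nu(G)$. This uses at most $1+3+7$ cuts. Add a balanced cut for the counting measure. The union $(X,Y)$ has halo at most $12m$ and cost at most $12\delta(G)$.

The root part is $W:=(F\cup X)\setminus Y$, of size at most $108m$. Let $G'$ be a component of $G-W-Y$, and let $F':=N(W)\cap V(G')$. Then $|G'|\leq|G|/2$ and $\nu(G')\leq12m$. For $v\in V(G')$ we have $\dist_{G-Y}(v,W)\leq\dist_{G'}(v,F')+1$, so
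\[
\Phi_{G'}(F')\leq4\bigl(\nu(G')+\Phi_{G-Y}(X)\bigr)\leq96m.
\]
Apply induction to each pair $(G',F')$, and make the resulting root parts the children of $W$. Let $S$ be the union of $Y$ and the deleted sets obtained by induction. Let $\RR$ consist of $G$ and all members of the families obtained by induction.
\end{proof}

\section{\large Minors in expensive graphs}\label{Conc}

This section shows that a graph of large price contains large minors, in a form robust enough for Section~\ref{Few}. The strategy of maintaining a partial model while shrinking the rest of the graph comes from~\cite{AST,PRS,Le}, and we follow the version in~\cite{CLS,Lin}. Our setting differs in that it has an arbitrary measure and expansion only at a fixed distance scale, so we give full proofs.

\subsection{Concentration and cordons}

Let $k>0$ and let $L\geq1$ be an integer. A probability measure $\pi$ on a graph $R$ is \emph{$(k,L)$-concentrated} if the following hold for every $Y\subseteq V(R)$ with $|Y|\leq k$.
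\begin{enumerate}[(C1)]
\item $R-Y$ has a component $\beta(Y)$ with measure greater than $9/10$ and with more than $m/7$ vertices. In particular, $\pi(Y)<1/10$.
\item Any two subsets of $V(R)$ of measure at least $1/10$ are joined by a path of length at most $L$ in $R-Y$.
\end{enumerate}

\begin{lem}\label{Concentration}
If $\delta(R)>0$, then $R$ has a $(k,L)$-concentrated measure for some $k$ and $L$ with $k/L\geq\rho(R)/120$.
\end{lem}

\begin{proof}
Let $k:=\delta(R)/8$ and $L:=\lceil14|R|/m\rceil$. Since $|R|>m$, we have $L\leq15|R|/m$, which gives the bound on $k/L$.

There is a probability measure $\pi$ for which every cut of cost at most $k$ and halo at most $m/7$ leaves a component of measure greater than $9/10$. Otherwise, given any measure, we could apply seven such cuts in turn, each to its restriction to the heaviest remaining component. As $0.9^7<1/2$, this would give $\delta(R)\leq7k$.

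Let $|Y|\leq k$. The cut $(\emptyset,Y)$ provides $\beta(Y)$. The cut $(\beta(Y),Y)$ leaves no heavy component and has halo $|\beta(Y)|$, so $|\beta(Y)|>m/7$.

Suppose that $A$ and $B$ violate (C2). Let $X_i$ be the set of vertices at distance exactly $i$ from $A\setminus Y$ in $R-Y$. Each vertex contributes less than $2$ to $\sum_{i=1}^L\Phi_{R-Y}(X_i)$. So for some $1\leq i\leq L$ the cut $(X_i,Y)$ has halo at most $2|R|/L\leq m/7$. It leaves no component meeting both $A$ and $B$, contrary to the choice of $\pi$.
\end{proof}

Fix a $(k,L)$-concentrated measure $\pi$ on $R$. For $W\subseteq U\subseteq V(R)$, the \emph{collar} $\partial_U(W)$ is the set of vertices outside $U$ that are joined to $W$ by a path of length at most $L$ having only its last vertex in $U$. Collars can only shrink when $U$ grows. A \emph{cordon} is a triple $(U,Y,Z)$ with $Y,Z\subseteq U\subseteq V(R)$ such that
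\begin{gather}
|Y|\leq k,\qquad\pi(\partial_U(Z))\leq\tfrac1{10},\label{budget}\\
\pi\bigl(\partial_U(U\setminus(Y\cup Z))\bigr)\leq\pi(U)\leq\tfrac25.\notag
\end{gather}
It is \emph{light} if $|Y|\leq k/2$ and $\pi(\partial_U(Z))\leq1/20$. It is \emph{maximal} if $U$ cannot be enlarged while keeping $Y$ and $Z$.

\begin{lem}\label{Cordon}
Every cordon satisfies $\pi(U)<1/10$. If it is maximal, then $G:=R-U$ satisfies
\begin{equation}\label{expand}
\dist_G(A,B)\leq L\log\frac{2}{\pi(A)\pi(B)}\qquad\text{for all $A,B\subseteq V(G)$ of positive measure.}
\end{equation}
\end{lem}

\begin{proof}
The set $U\cup\partial_U(U\setminus Y)$ has measure at most $\frac25+\frac25+\frac1{10}=\frac9{10}$. No path of length at most $L$ in $R-Y$ joins its complement to $U$. So $\pi(U)<1/10$ by (C2), and hence $\pi(\partial_U(U\setminus Y))<1/5$.

Suppose that the cordon is maximal, and let $W\subseteq V(G)$ with $0<\pi(W)\leq3/10$. Then $\pi(B_G(W,L))>2\pi(W)$, as otherwise $(U\cup W,Y,Z)$ is a cordon. It follows that $A':=B_G(A,L\log(1/\pi(A)))$ has measure greater than $3/10$, and so does the analogous set $B'$. By (C2), a path of length at most $L$ in $R-Y$ joins $A'\setminus\partial_U(U\setminus Y)$ to $B'$. This path avoids $U$, which proves \eqref{expand}.
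\end{proof}

The first statement gives an \emph{extension rule}. Let $W\subseteq V(R)\setminus U$ have measure at most $3/10$. If we add $W$ to $U$ and put each vertex of $W$ into $Y$ or $Z$, then the result is a cordon provided that \eqref{budget} still holds. If $W'$ is the part of $W$ put into $Z$, then the collar of $Z$ gains only vertices of $B_{R-U}(W',L)$.

Call a set $T$ with $|T|\leq k$ \emph{anchored} if it meets $\beta(Y)$ whenever $|Y|<|T|$. Anchored sets of every size $N\leq k$ exist. Indeed, choose $T$ of size $N$ with $\beta(T)$ minimal. If $|Y|<N$ and $\beta(Y)$ misses $T$, then $\beta(Y)\subseteq\beta(T)$. Any $N$-set containing $Y$ and a vertex of $\beta(Y)$ then contradicts the choice of $T$.

\subsection{Hitting walks}

The next lemma is a weighted form of the key result of~\cite{CLS,Lin}. Those papers use optimal transport; we give a counting proof.

\begin{lem}\label{Walk}
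Let $G$ be a graph with a measure $\pi$ of total at most $1$ that satisfies \eqref{expand}. Let $0<\alpha\leq1$, and let $A_1,\dots,A_q\subseteq V(G)$ each have measure at least $\alpha/q$. Then some walk of length $\OO(Lq\log(2/\alpha))$ meets every $A_i$.
\end{lem}

\begin{proof}
Replace each vertex $v$ by an interval of length $\pi(v)$, whose points all stand for $v$. Inequality \eqref{expand} remains true for measurable sets of points. Choose $A_i'\subseteq A_i$ of measure exactly $\alpha/q$, and let $I_x:=\{i:x\in A'_i\}$. For $I\subseteq[q]$, let $F_I(x)$ be the least length of a walk that ends at $x$ and meets $A_i$ for all $i\in I$. This is finite, by \eqref{expand}. Put $f_I:=2^{-F_I/(2L)}$.

We first show that every set $A$ of positive measure satisfies
\begin{equation}\label{reverse}
\int f_I\leq\frac{10}{\pi(A)^2}\int_Af_I.
\end{equation}
Split $A$ into halves of equal measure, with $f_I\leq\gamma$ on the first and $f_I\geq\gamma$ on the second. For $y\geq1$, the set $\{f_I\geq y\gamma\}$ is at distance at least $2L\log y$ from the first half. By \eqref{expand}, its measure is at most $4/(\pi(A)y^2)$. Integrating over $y$ gives $\int f_I\leq5\gamma/\pi(A)$. Since $\int_Af_I\geq\gamma\pi(A)/2$, this proves \eqref{reverse}.

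Let $|I|=j<q$ and $\theta_j:=(q-j)/q$. For $d\geq1$, let $A_{I,d}$ be the set of points $x$ with $|I_x\setminus I|=d$ and $|I_x|\leq2d/\theta_j$. We have $\int|I_x\setminus I|=\theta_j\alpha$ and $\int|I_x|=\alpha$, so $\sum_dd\,\pi(A_{I,d})\geq\theta_j\alpha/2$. As $\sum_dd4^{-d}<1/2$, some $d$ has $\pi(A_{I,d})\geq\theta_j\alpha4^{-d}$. By \eqref{reverse},
\[
\int f_I\leq\sum_{d=1}^{q-j}\frac{10\cdot16^d}{(\theta_j\alpha)^2}\int_{A_{I,d}}f_I.
\]
For $x\in A_{I,d}$ we have $f_I(x)=f_{I\cup I_x}(x)$. Given $x$, $d$ and $I\cup I_x$, there are at most $\binom{|I_x|}d\leq(6/\theta_j)^d$ choices for $I$. Put $\Theta_j:=\sum_{|I|=j}\int f_I$ and $\lambda_j:=2000\alpha^{-2}\theta_j^{-3}$. Summing over $I$ gives
\[
\Theta_j\leq\sum_{d=1}^{q-j}(\lambda_j/2)^d\,\Theta_{j+d}.
\]
Since $\lambda_j$ increases with $j$, downward induction gives $\Theta_j\leq\lambda_j\lambda_{j+1}\cdots\lambda_{q-1}\Theta_q$. Now $\Theta_0\geq\alpha/q$ and $\prod_j\theta_j=q!/q^q\geq3^{-q}$. Hence $\Theta_q\geq(\alpha/2)^{\OO(q)}$. Some point $x$ has $f_{[q]}(x)\geq\Theta_q$, and the result follows.
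\end{proof}

\subsection{Building a minor}

For a graph $J$ with $e\geq1$ edges and no isolated vertex, let $\lambda(J)$ be the least $\lambda\geq1$ such that $\deg(b)\deg(b')\geq e/\lambda$ for every edge $bb'$. Thus $\lambda(J)\leq e$, and $\lambda(J)=1$ if $J$ is complete bipartite.

\begin{lem}\label{Minor}
There is an absolute constant $c_1$ with the following property. Let $J$ be as above, and let $R$ have a $(k,L)$-concentrated measure $\pi$ with $k\geq c_1Le\log(2\lambda(J))$. Let $(U_0,Y_0,Z_0)$ be a light cordon, and let $T$ be anchored with $|T|\leq|J|$. Then there is a model of $J$ in $R-U_0$, together with $|T|$ disjoint paths in $R$ that start in $T$ and end in distinct branch sets. No branch set other than these $|T|$ meets any of the paths.
\end{lem}

\begin{proof}
Let $p_b:=\deg(b)/(2e)$ for $b\in V(J)$, so that $\sum_bp_b=1$. A \emph{state} consists of a cordon $(U,Y,Z)$ with $U\supseteq U_0$, a model $(C_b:b\in I)$ of an induced subgraph $J[I]$ inside $U\setminus U_0$, and a \emph{root} in each $C_b$, subject to the following.
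\begin{itemize}
\item Each $C_b$ is declared either \emph{small}, in which case $|C_b|\leq p_bk/2$, or \emph{remote}, in which case $\pi(\partial_U(C_b))\leq p_b/20$.
\item $Y$ is the union of $Y_0$ and the small sets, and $Z$ is the union of $Z_0$ and the remote sets.
\item $R$ has at least $|T|-|J|+|I|$ disjoint paths from $T$ to the roots.
\end{itemize}
The first two conditions imply \eqref{budget}. A state with $I=\emptyset$ exists. Choose a state with $|U|$ maximum, and suppose that $I\neq V(J)$.

Let $G:=R-U$. A branch set with no neighbour in $G$ has an empty collar. Removing it from the model, and from $Y$ or $Z$, gives another state with the same $U$. So assume that $N_b:=N(C_b)\cap V(G)$ is non-empty for all $b\in I$. The cordon is maximal, so $G$ satisfies \eqref{expand}.

Let $A_b:=B_G(N_b,L)$. If $\pi(A_b)\leq p_b/20$, add $N_b$ to both $C_b$ and $U$, and declare $C_b$ remote. The new collar of $C_b$ lies in $A_b$, so the extension rule gives a state with larger $U$. Hence $\pi(A_b)>p_b/20$ for every $b\in I$.

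Next we choose a set $A^*$ of candidates for a new root. If there are $|T|$ disjoint paths from $T$ to the roots, let $A^*:=V(G)$. Otherwise, let $Y^*$ be the minimum separator between $T$ and the roots that is closest to $T$, and let $A^*:=\beta(Y^*)\cap V(G)$. Since $|Y^*|<|T|$ and $T$ is anchored, every $x\in A^*$ is reachable from $T$ in $R-Y^*$. By the choice of $Y^*$, such an $x$ is reachable from $T$ after deleting any minimum separator. So, by Menger's theorem, making $x$ a root increases the number of disjoint paths. In both cases $\pi(A^*)>4/5$.

Let $b\in V(J)\setminus I$. Each neighbour $b'\in I$ of $b$ has $\pi(A_{b'})>1/(40\lambda(J)\deg(b))$. Apply Lemma~\ref{Walk} to these sets $A_{b'}$ and enough copies of $A^*$ to make $q=\deg(b)+1$, with $\alpha=1/(40\lambda(J))$. Join the walk to each $N_{b'}$ by a path of length at most $L$ in $G$. This gives a connected set $C_b\subseteq V(G)$ that meets $A^*$ and is adjacent to each $C_{b'}$. It has size $\OO(L\deg(b)\log(2\lambda(J)))$, which is at most $p_bk/2$ if $c_1$ is large. Add $C_b$ as a small set, rooted in $A^*$. By (C1) and the extension rule, this is a state with larger $U$, a contradiction.

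So $I=V(J)$, and there are $|T|$ disjoint paths from $T$ to the roots. We finish with a standard rerouting argument. Fix a spanning tree of each branch set, and choose the paths to use as few edges outside these trees as possible. Suppose that the paths meet a branch set whose root is not the end of a path. Follow its tree from the root to the first vertex on a path, and divert that path to this root. This saves an edge outside the trees, a contradiction.
\end{proof}

Lemma~\ref{Concentration} and Lemma~\ref{Minor}, with $J=K_{s,t}$ and $U_0=T=\emptyset$, give the following.

\begin{cor}\label{Price}
Every $K_{s,t}$-minor-free graph $R$ has $\rho(R)=\OO(st)$.
\end{cor}

\section{\large Few subgraphs are expensive}\label{Few}

A graph $G$ is \emph{unbreakable} if, for every set $Y$ of at most $2st$ vertices, at most one component of $G-Y$ has more than $m/7$ vertices. This section proves the following.

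\begin{thm}\label{FewExpensive}
There is an absolute constant $c_2$ such that, for every integer $q$ with $1\leq q\leq t^{1/10}$, an unbreakable $K_{s,t}$-minor-free graph has at most $8q^2$ pairwise disjoint induced subgraphs of price at least $c_2st/q$.
\end{thm}

We find a smaller minor in each expensive subgraph and link these minors together, a plan familiar from work on Hadwiger's conjecture~\cite{NPS}. Here the graph is not highly connected, and the linking paths could run through the expensive subgraphs and destroy them. The next lemma prevents this.

\begin{lem}\label{Link}
There is an absolute constant $c_3$ with the following property. Let $R_0,\dots,R_D$ be disjoint induced subgraphs of $G$, where $R_j$ has a $(k_j,L_j)$-concentrated measure $\pi_j$ and $k_j\geq c_3L_jN\log(2N)$. Suppose that $G$ has $N$ disjoint paths between sets $T$ and $T'$. Then the paths can be chosen so that each $R_j$ has a light cordon $(U_j,Y_j,Z_j)$ in which $U_j$ contains all their vertices in $R_j$.
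\end{lem}

\begin{proof}
For $i=0,\dots,N$ we find $i$ paths and corresponding cordons with $|Y_j|\leq ik_j/(2N)$ and $\pi_j(\partial_{U_j}(Z_j))\leq i/(20N)$. Suppose that this has been done for some $i<N$. Enlarge the cordons to be maximal, so that each $G_j:=R_j-U_j$ satisfies \eqref{expand}. Call $W\subseteq V(G_j)$ \emph{thin} if $\pi_j(B_{G_j}(W,L_j))\leq1/(40N)$.

View the $i$ paths as a flow with unit vertex capacities, and take an augmenting path $P$. The flow uses no vertex of $G_j$. So the segment of $P$ between two vertices of $G_j$ may be replaced by any path of $G_j$ with the same ends, and the resulting walk contains an augmenting path.

Treat each $j$ in turn, and list the vertices of $G_j$ on $P$ in order. Consider the shortest initial segment and the shortest final segment of this list that are not thin. If they exist and are disjoint, then by \eqref{expand} they are joined by a path of length $\OO(L_j\log(2N))$ in $G_j$, and we use this path as a shortcut. In every case, $V(P)\cap V(G_j)$ is now covered by two thin sets and $\OO(L_j\log(2N))$ further vertices. Later shortcuts add no vertex of $G_j$.

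Augment along $P$. Add the thin sets to $Z_j$, the further vertices to $Y_j$, and all of them to $U_j$. If $c_3$ is large, then the extension rule gives the required cordons for $i+1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{FewExpensive}]
By Corollary~\ref{Price} we may assume that $q\geq2$. Let $D:=8q^2$, and suppose that $R_0,\dots,R_D$ are disjoint induced subgraphs of price at least $c_2st/q$ in an unbreakable graph $G$. We find a $K_{s,t}$ minor. Put
\[
u:=\lceil t/q\rceil,\quad h:=4\min\{s,u\},\quad w:=16h,\quad N:=Dw,\quad b:=\lceil h/q^2\rceil.
\]
Since $t\geq q^{10}\geq256q^2$, we have $N\leq512q^2s\leq2st$.

\smallskip\noindent\emph{The small minors.}
For $j\geq1$, let $J_j:=K_{2w,2w+u}$, which has $\OO(st/q)$ edges. Let $J_0$ be a graph on $M:=2N+qh$ vertices, with no isolated vertex and $\OO(q^6s\log t)$ edges, in which any two disjoint sets of $b$ vertices are joined by an edge. To obtain $J_0$, add a spanning path to a random graph with edge probability $\min\{1,3(\ln M)/b\}$. The joining property fails with probability at most $M^{2b}M^{-3b}$, and the edge bound follows from Markov's inequality, as $M=\OO(q^2s)$ and $M/b=\OO(q^4)$.

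Give each $R_j$ a concentrated measure from Lemma~\ref{Concentration}. Since $q\leq t^{1/10}$, both $N\log(2N)$ and $|E(J_0)|\log(2|E(J_0)|)$ are $\OO(st/q)$. So if $c_2$ is large, then $R_j$ satisfies the numerical hypotheses of Lemma~\ref{Link} and of Lemma~\ref{Minor} for $J_j$.

\smallskip\noindent\emph{Linking.}
Choose anchored sets $T_0$ of size $N$ in $R_0$, and $T_j$ of size $w$ in $R_j$ for $j\geq1$. Let $Y\subseteq V(G)$ with $|Y|<N$. For some $j\geq1$ we have $|Y\cap V(R_j)|<w$. By (C1), both $T_0$ and $T_j$ meet components of $G-Y$ with more than $m/7$ vertices. These components coincide, since $G$ is unbreakable. By Menger's theorem, there are $N$ disjoint paths from $T_0$ to $T_1\cup\dots\cup T_D$.

Choose these paths by Lemma~\ref{Link} and call them \emph{links}. Lemma~\ref{Minor} now gives a model of $J_j$ in $R_j$ that avoids the links, and disjoint paths, called \emph{tails}, from $T_j$ to that model. A branch set is \emph{used} if a tail ends in it. Unused branch sets meet no link and no tail.

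In $R_0$ there are $N+qh$ unused branch sets. Call $N$ of them \emph{ports} and the other $qh$ \emph{hubs}. Greedily match used branch sets to adjacent ports; fewer than $b$ remain unmatched.

In each $R_j$ with $j\geq1$, form $w$ disjoint \emph{targets}, each the union of two unused branch sets from opposite sides of $J_j$. Keep $u$ further unused branch sets as \emph{spares}. Each target is adjacent to every other target, every spare and every used branch set in $R_j$. Match the $w$ used branch sets to the targets.

Delete the hubs and spares, and contract each port and each target to a vertex. At least $N-b$ links give a connected subgraph joining a port to a target: take the link, its two tails, their used branch sets, and the port and target matched to these. Each vertex lies in at most three such subgraphs. So separating the ports from the targets requires at least $(N-b)/3\geq N/4$ vertices. By Menger's theorem, there are at least $N/4$ disjoint paths from ports to targets, with no port or target as an internal vertex.

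Call $j\geq1$ \emph{good} if at least $w/8=2h$ of these paths end at targets in $R_j$. At most $w$ end in each $R_j$, so at least $D/8=q^2$ indices are good.

\smallskip\noindent\emph{Assembly.}
Suppose that we assign a set of $2h$ hubs to a good index $j$. All but at most $b-1$ of them can be matched to adjacent ports whose paths end in $R_j$. Enlarge each matched hub by its port, path and target. The enlarged hubs are pairwise adjacent, and adjacent to all spares in $R_j$. Different indices use disjoint ports, paths and targets. So we may do this for up to $q^2$ good indices, and at most $q^2(b-1)<h$ hubs ever fail to be matched. Discard those hubs.

If $u\leq s$, split the hubs into $q$ groups of size $h$, and assign each pair of groups to its own good index. At least $(q-1)h\geq2t$ pairwise adjacent hubs remain, giving a $K_{2t}$ minor. If $u>s$, assign the same $2h$ hubs to $q$ good indices. At least $h\geq s$ hubs remain, each adjacent to the same $qu\geq t$ spares. In both cases $G$ has a $K_{s,t}$ minor.
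\end{proof}

\section{\large Large subgraphs are inexpensive}\label{Large}

This section proves the following.

\begin{thm}\label{LargeCheap}
There is an integer $a$ with $2st\leq a\leq t^{\OO(1)}$ such that every $n$-vertex $K_{s,t}$-minor-free graph $G$ has a set $S$ of $\OO(stn/m)$ vertices for which every induced subgraph $R$ of $G-S$ satisfies $\delta(R)=\OO(a^3\sqrt{|R|/m})$.
\end{thm}

\subsection{The structure theorem}

In a tree-decomposition, the \emph{adhesion sets} are the intersections of adjacent bags. The \emph{torso} at a node is the subgraph induced by its bag, with each incident adhesion set made into a clique.

A graph $G$ is \emph{$a$-almost-embedded} in a surface $\Sigma$ if deleting at most $a$ \emph{apex} vertices leaves a graph $G_0\cup G_1\cup\dots\cup G_p$ with $p\leq a$, as follows. The graph $G_0$ is embedded in $\Sigma$. The \emph{vortices} $G_1,\dots,G_p$ are pairwise disjoint and are associated with disjoint closed discs in $\Sigma$. The disc of $G_j$ meets $G_0$ exactly in the \emph{boundary vertices} $V(G_0)\cap V(G_j)$, which appear on its boundary in some order $x_1,x_2,\dots$. Finally, $G_j$ has a path-decomposition $(W_1,W_2,\dots)$, with one bag for each boundary vertex, such that $x_i\in W_i$ and $|W_i|\leq a$.

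\begin{thm}[{\cite[Thm.~1.1]{GSW}; see also \cite[Thm.~4.7]{GSTW}}]\label{GMST}
There is a polynomial $f$ such that, for every non-planar graph $J$, every $J$-minor-free graph has a tree-decomposition in which each adhesion set has size at most $f(|J|)$ and each torso is $f(|J|)$-almost-embedded in a surface in which $J$ does not embed.
\end{thm}

The graph $K_{s,t}$ has $st$ edges, so it embeds in every surface of Euler genus greater than $2st$. We therefore put $g:=2st$, and take $a\geq g$ to be an integer upper bound on $f(s+t)$ with $a\leq t^{\OO(1)}$.

\subsection{Two lemmas on surfaces}

The first lemma says that disjoint connected sets have almost disjoint neighbourhoods, once each is allowed a few exceptional vertices. Its proof uses the closure technique of Drange et al.~\cite{Drange}.

\begin{lem}\label{Sparse}
Let $\Gamma$ be a graph of Euler genus at most $g$ with a measure $\mu$. Let $P_1,\dots,P_k$ be disjoint connected sets, let $K\geq\max\{k,g\}$, and let $r\geq0$ be an integer. Then there are vertex-sets $Y_1,\dots,Y_k$ with
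\[
\sum_i|Y_i|=\OO\bigl((r+1)^4K\bigr)\qquad\text{and}\qquad\sum_i\mu\bigl(B_{\Gamma-Y_i}(P_i,r)\bigr)=\OO\bigl((r+1)^3\mu(\Gamma)\bigr).
\]
\end{lem}

\begin{proof}
We may assume that $r\geq1$ and $\theta:=\mu(\Gamma)/K>0$. For each $i$, give non-negative weights to the paths of length at most $r$ that end at their first vertex in $P_i$. Require that the paths starting at any vertex $v$ have total weight at most $\mu(v)$, and that the paths containing $v$ have total weight at most $\theta$. Subject to this, maximise the total weight $\phi_i$.

Let $Y_i$ be the set of vertices at which the second constraint is tight. Then $|Y_i|\leq(r+1)\phi_i/\theta$. By maximality, the first constraint is tight throughout $B_{\Gamma-Y_i}(P_i,r)$, so this set has measure at most $\phi_i$. It therefore suffices to prove that $\sum_i\phi_i=\OO(r^3\mu(\Gamma))$.

Select each $P_i$ independently with probability $1/(r+1)$. A path for $P_i$ \emph{survives} if $P_i$ is the one and only selected set that it meets. This has probability at least $1/(3r+3)$. Fix a selection in which the surviving weight is at least $\sum_i\phi_i/(3r+3)$. We show that this weight is $\OO(r^2\mu(\Gamma))$.

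Let $\QQ$ initially be the family of selected sets. A vertex $v\notin\bigcup\QQ$ \emph{sees} $Q\in\QQ$ if some path of length at most $r$ from $v$ to $Q$ has only its last vertex in $\bigcup\QQ$. While some vertex sees four members, take four such paths, remove their last vertices, and add their union to $\QQ$ as a new member. Each added set is connected, has at most $4r$ vertices, and is adjacent to four earlier members. After $j$ additions, contracting the members gives $4j\leq3(k+j+g)$. So the process ends with $|\QQ|\leq7K$, and then no vertex sees more than three members.

If a surviving path for $P_i$ meets no added set, then its first vertex lies in $P_i$ or sees $P_i$. Such paths have total weight at most $3\mu(\Gamma)$.

Every other surviving path for $P_i$ ends with a segment from an added set $Q$ to $P_i$ that has no internal vertex in $\bigcup\QQ$. Each pair $(Q,P_i)$ accounts for weight at most $4r\theta$. Choose one segment for each pair that occurs. An internal vertex of a segment sees both members of its pair, so it lies on at most three chosen segments. We can therefore greedily keep at least a $1/(2r)$ fraction of the segments so that they are internally disjoint. The kept segments give distinct edges in a minor of $\Gamma$ with vertex-set $\QQ$, so there are at most $24K$ of them. Hence at most $48rK$ pairs occur, with total weight at most $192r^2K\theta=192r^2\mu(\Gamma)$.
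\end{proof}

The second lemma is a form of the familiar fact that $\OO(g)$ root paths of a spanning tree separate a surface~\cite{Eppstein}. We need a version in which the paths do not come from a tree. Triangulations may have loops and parallel edges.

\begin{lem}\label{Topology}
Let $\Gamma$ be a triangulation of a surface of Euler genus at most $g$. For each vertex $v$, let $P_v$ be a walk from $v$ to a fixed vertex $z_0$. Let $\XX$ be the family of vertex-sets of unions of at most $2g+3$ of these walks. Then one cannot choose a component $\gamma(X)$ of $\Gamma-X$ for every $X\in\XX$ so that $\gamma(X')\subseteq\gamma(X)$ whenever $X\subseteq X'$.
\end{lem}

\begin{proof}
Suppose that $\gamma$ exists. We work with chains over $\mathbb F_2$. For an edge $e=uv$, let $c_e$ be the cycle $P_u+e+P_v$. Choose at most $g$ \emph{basic} edges whose cycles form a basis for the span of the homology classes of all $c_e$. For each $e$ there is a unique sum $c'_e$ of basic cycles such that $c_e+c'_e$ is the boundary of a set $D_e$ of faces.

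For an edge or face $\sigma$, let $X_\sigma\in\XX$ be the union of the walks from the vertices of $\sigma$ and from the ends of the basic edges. Every edge in the boundary of $D_e$ has both ends in $X_e$. So $D_e$ contains all or none of the faces incident with $\gamma(X_e)$. Replacing $D_e$ by its complement if necessary, assume that it contains none.

Let $\sigma$ be a face with sides $e_1,e_2,e_3$. Then $c_{e_1}+c_{e_2}+c_{e_3}$ is the boundary of $\sigma$, so $c'_{e_1}+c'_{e_2}+c'_{e_3}=0$. Hence $D_{e_1}+D_{e_2}+D_{e_3}+\sigma$ has zero boundary, and consists of all faces or none. It omits the faces incident with $\gamma(X_\sigma)$, because $\gamma(X_\sigma)\subseteq\gamma(X_{e_i})$ for each $i$. Thus $\sigma=D_{e_1}+D_{e_2}+D_{e_3}$. Summing over all faces counts each $D_e$ twice. So the sum of all faces is zero, a contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{LargeCheap}}

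\noindent\emph{Step 1: reduction to one torso.}
This step follows~\cite{Extension}. Root the tree-decomposition from Theorem~\ref{GMST}, and assign each vertex to the highest node whose bag contains it. Repeatedly choose a deepest node $x$ whose remaining subtree is assigned more than $am$ vertices. Let $V_x$ be the set of these vertices, mark $x$, and remove its subtree. At most $n/(am)$ nodes are marked, and at most $am$ vertices are left over.

For each marked node $x$, put the following into $S$: the adhesion set between $x$ and its parent, the apex vertices of its torso, and the vertices of a maximal family of disjoint $K_5$ subgraphs in the embedded part $G_0$ of its torso. This is $\OO(a)$ vertices per marked node, and $\OO(n/m)$ in total. Each component of $G-S$ now lies in one $V_x$ or among the leftover vertices. By Corollary~\ref{Price},
\begin{equation}\label{smallpiece}
\delta(R)=\OO(a^2)\qquad\text{for every subgraph $R$ with $|R|\leq am$.}
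\end{equation}
It suffices to treat connected $R$ with $|R|>m$. So we may fix a marked node $x$ and consider only such subgraphs of $G[V_x]$. We shall add $\OO(st|V_x|/m+a)$ vertices of $V_x$ to $S$.

The set $V_x$ consists of \emph{torso vertices}, which are assigned to $x$, and \emph{flaps}, one for each remaining subtree below $x$. Each flap has at most $am$ vertices. Its neighbours in $V_x$ form a clique of at most $a$ torso vertices. Call a torso vertex outside $S$ \emph{inner} if it lies in no vortex. Torso edges between an inner vertex and a non-apex vertex belong to $G_0$. So each flap has at most four inner neighbours.

Inside each vortex disc, join consecutive boundary vertices by edges, and add a new vertex adjacent to all of them. Let $Z$ be the set of new vertices, so $|Z|\leq a$. Add further vertices and edges to obtain a triangulation $\Gamma$ of the surface. For an inner vertex $v$, let $\mu(v)$ be $1$ plus the total size of the flaps adjacent to $v$. Let $\mu$ be zero elsewhere on $\Gamma$. Then $\mu(\Gamma)\leq4|V_x|$.

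\smallskip\noindent\emph{Step 2: cheap paths.}
Let $c\geq1$ be an absolute constant chosen below, and put $\ell:=m/(12c(2g+3))$. Call $P\subseteq V(\Gamma)$ \emph{cheap} if for every integer $r\geq0$ there is a set $Y_r(P)$ with
\[
|Y_r(P)|\leq ca2^r\qquad\text{and}\qquad\mu\bigl(B_{\Gamma-Y_r(P)}(P,r)\bigr)\leq c2^r\ell.
\]
Single vertices, subsets of $Z$, and subsets of cheap sets are all cheap.

We claim that any $k\geq\mu(\Gamma)/\ell+g$ paths that are pairwise disjoint outside $Z$ include a cheap one. Deleting $Z$ breaks the paths into at most $2ak$ disjoint pieces. Apply Lemma~\ref{Sparse} to the pieces with $K=2ak$. For each path $P$, let $Y_r(P)$ be the union of $Z$ and the sets given for the pieces of $P$. The average over the $k$ paths of
\[
|Y_r(P)|/a+\mu\bigl(B_{\Gamma-Y_r(P)}(P,r)\bigr)/\ell
\]
is $\OO((r+1)^4)$. Multiply by $2^{-r}$ and sum over $r$. For some path the sum is at most an absolute constant, independent of $\ell$. Taking $c$ to be at least this constant proves the claim.

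\smallskip\noindent\emph{Step 3: layering.}
We use Baker's method~\cite{Baker}, with cheap paths in place of short ones. Let $\Lambda_0:=\{z_0\}$ for any vertex $z_0$ of $\Gamma$. Write $\Lambda_{\leq i}:=\Lambda_0\cup\dots\cup\Lambda_i$. Let $\Lambda_{i+1}$ be the set of vertices joined to $N(\Lambda_{\leq i})$ by a cheap path in $\Gamma-\Lambda_{\leq i}$. Such a path lies entirely in $\Lambda_{i+1}$, and $N(\Lambda_{\leq i})\subseteq\Lambda_{i+1}$. So the layers partition $V(\Gamma)$, and every edge lies within a layer or joins consecutive layers. Moreover, each vertex $v$ has a path $P_v$ to $z_0$ that meets each layer in a cheap set.

For each even $i$, consider the paths from $N(\Lambda_{\leq i})$ to $\Lambda_{i+2}$ within $\Lambda_{i+1}\cup\Lambda_{i+2}$. None is cheap, so each has a vertex outside $Z$. Choose a smallest set disjoint from $Z$ that meets them all, and let $S'$ be the union of these sets. Menger's theorem, with infinite capacity on $Z$, gives $|S'|$ paths that are pairwise disjoint outside $Z$ and are not cheap. By Step~2,
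\[
|S'|<\mu(\Gamma)/\ell+g=\OO(st|V_x|/m+a).
\]
Add $S'\cap V_x$ to $S$. Each component of $\Gamma-S'$ meets at most one even layer, and hence at most three layers.

\smallskip\noindent\emph{Step 4: finding a balanced set.}
Let $R$ be a connected induced subgraph of $G[V_x]-S$ with $|R|>m$, and let $\nu$ be a measure on $R$. Suppose that some flap carries more than half of $\nu$. Delete its at most $a$ neighbours in $R$, and apply \eqref{smallpiece} to its part in $R$. This gives a balanced cut of halo at most $m$ and cost $\OO(a^2)$. So assume that no flap does.

The vertices of $R$ in $G_0$ lie in one component of $\Gamma-S'$. Indeed, in any path of $R$ between two of them, a passage through a flap can be replaced by a torso edge, and then a passage through a vortex by a detour through $Z$. So these vertices lie in at most three layers.

Let $r_0$ be the least integer with $4^{r_0}\geq2|R|/m$. We modify each $P_v$, whose vertices are initially all \emph{old}. Take each $z\in Z$ in turn. If some old vertex of the walk is within distance $r_0+1$ of $z$ in $\Gamma$, consider the segment from the first such vertex to the last. Replace it by a walk through $z$ of length at most $2r_0+2$ with the same ends, and call all vertices of this walk \emph{new}. The final walk has at most $a(2r_0+3)$ new vertices. Its old vertices are at distance greater than $r_0$ from every boundary vertex. Define $\XX$ from these walks as in Lemma~\ref{Topology}.

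For each torso vertex $v$ of $R$, define a connected set $\Gamma_v$ in $\Gamma$. If $v$ is inner, let $\Gamma_v:=\{v\}$. If $v$ lies in a vortex, let $\Gamma_v:=\{x_i:v\in W_i\}$. Then $\Gamma_u\cup\Gamma_v$ is connected whenever $uv$ is a torso edge, and each vertex of $\Gamma$ lies in at most $a$ of these sets. For $X\in\XX$, let $\widehat X:=\{v:\Gamma_v\cap X\neq\emptyset\}$.

Some $\widehat X$ is $\nu$-balanced in $R$. Otherwise each $R-\widehat X$ has a component carrying more than half of $\nu$. This component is not contained in a flap, so it has torso vertices. Their sets $\Gamma_v$ all lie in one component $\gamma(X)$ of $\Gamma-X$, and these choices contradict Lemma~\ref{Topology}.

\smallskip\noindent\emph{Step 5: cost and halo.}
Fix $X$ with $\widehat X$ balanced. The old vertices of $X$ that belong to $R$ are covered by at most $3(2g+3)$ cheap sets $P$. Let $Y$ consist of:
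\begin{itemize}
\item every $v\in\widehat X$ for which $\Gamma_v$ contains a new vertex of $X$; and
\item every vertex of $R$ in $Y_r(P)$, for each of these sets $P$ and each $r\leq r_0$.
\end{itemize}
The cut $(\widehat X\setminus Y,Y)$ is balanced, and its cost is $\OO(a^3r_0+a^22^{r_0})=\OO(a^3\sqrt{|R|/m})$. Every vertex of $\widehat X\setminus Y$ is an inner vertex that is old in $X$.

Let $v$ be at distance $r\leq r_0$ from $\widehat X\setminus Y$ in $R-Y$. The torso vertices on a shortest path from $\widehat X\setminus Y$ to $v$ form a walk of length at most $r$ in the torso. This walk starts at an old vertex in one of the sets $P$, too far from the boundary vertices to reach one. So it uses only inner vertices and edges of $G_0$. It also avoids $Y_r(P)$. Its last vertex $u$ therefore lies in $B_{\Gamma-Y_r(P)}(P,r)$, and $v$ is either $u$ or in a flap adjacent to $u$. By the definition of $\mu$, there are at most $3(2g+3)c2^r\ell$ such vertices $v$. Hence the halo of the cut is at most
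\[
\sum_{r=0}^{r_0}4^{-r}\cdot3(2g+3)c2^r\ell+4^{-r_0}|R|\leq\frac m2+\frac m2=m.
\]
This proves the bound on $\delta(R)$. Summing over the marked nodes gives $|S|=\OO(stn/m)$. \qed

\section{\large Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{Main}]
It suffices to obtain width $108m$, and then rescale $m$. First delete the set given by Theorem~\ref{LargeCheap}.

Regard the remaining graph as a single piece. While some piece is not unbreakable, delete at most $2st$ vertices from it and split the rest into two pieces, with no edge between them, each having more than $m/7$ vertices. This happens at most $7n/m$ times, so it deletes $\OO(stn/m)$ vertices.

Let $G'$ be a final piece and let $n':=|G'|$. Apply Lemma~\ref{TreePart} to $G'$. Tree-partitions of different pieces can be joined into one, so it remains to prove that
\begin{equation}\label{goal}
\sum_{R\in\RR}\rho(R)\,|R|=\OO(stn').
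\end{equation}
Members with $|R|\leq m$ contribute nothing. Members with $|R|>a^6m$ have $\rho(R)=\OO(a^3\sqrt{m/|R|})$ by Theorem~\ref{LargeCheap}. By Lemma~\ref{TreePart}(c), the sum of $\rho(R)$ over such members containing any fixed vertex is $\OO(1)$. So they contribute $\OO(n')$.

For $i\geq0$, let $\RR_i$ consist of the remaining members with $2^{-i-1}n'<|R|\leq2^{-i}n'$. Only $\OO(\log a)=\OO(\log t)$ of these families are non-empty. The members of each $\RR_i$ are pairwise disjoint, by Lemma~\ref{TreePart}(c). Put
\[
q:=\bigl\lfloor\min\{2^{i/4},t^{1/10}\}\bigr\rfloor.
\]
By Theorem~\ref{FewExpensive}, at most $8q^2$ members of $\RR_i$ have price at least $c_2st/q$. By Corollary~\ref{Price}, these contribute $\OO(q^22^{-i}stn')$. The others contribute at most $c_2stn'/q$. So $\RR_i$ contributes
\[
\OO\bigl((2^{-i/4}+t^{-1/10})\,stn'\bigr).
\]
Since $\sum_i2^{-i/4}=\OO(1)$ and $t^{-1/10}\log t=\OO(1)$, this proves \eqref{goal}.
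\end{proof}

\section{\large Concluding Remarks}

The whole trade-off in Theorem~\ref{Main} is tight. Let $s,t\geq3$ and $m\geq st$. The examples from~\cite{GHT} give a $K_{s,t}$-minor-free graph with $n_0=\OO(m^2/(st))$ vertices and treewidth at least $3m$. A graph with a tree-partition of width $m$ has treewidth less than $2m$, so at least $m$ vertices must be deleted from this example. Disjoint copies show that $\Omega(stn/m)$ deletions are needed for every $n\geq n_0$.

We finish with two questions.

\textbf{Q1.} Can Theorem~\ref{Main} be proved without the Graph Minor Structure Theorem, and with a reasonable constant? The structure theorem enters only in Section~\ref{Large}. Lemma~\ref{TreePart} and Corollary~\ref{Price} alone give Theorem~\ref{Kst} with $m=\OO(\sqrt{stn\log n})$.

\textbf{Q2.} Suppose that every $n$-vertex graph in some minor-closed class has treewidth at most $\kappa\sqrt n$. Is every such graph contained in an $\OO(\kappa\sqrt n)$-blow-up of an apex-forest? Our results confirm this for graphs of bounded Euler genus, and for the classes defined by excluding $K_t$ with $t\geq5$ or $K_{s,t}$ with $s,t\geq3$.

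\end{document}
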